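\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption $(\mathcal H)$}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alphar}{\boldsymbol{\alpha}}

\title[Kolmogorov's criterion for set-indexed processes]{A short proof of Kolmogorov's criterion for set-indexed processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the H\"older-continuity criterion of Herbin and Richard for set-indexed processes. The H\"older constant is bounded by looking at one pair of sets where it is attained, and the increments over a net are bounded by averaging against exponential weights. The proof needs no chaining and no combinatorial selection of pairs. It also dispenses with the minimality and contractivity hypotheses of the original statement, and gives a moment bound for the H\"older constant.

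As an application, we recover the almost sure values of the H\"older exponents of Gaussian processes.
\end{abstract}

\maketitle

\section{Introduction}

The criterion of Kolmogorov and Chentsov \cite{Chentsov} deduces the H\"older regularity of sample paths from a moment bound on the increments. On $[0,1]^N$, it is usually proved by chaining along the dyadic points (see \cite{RY}), or by the inequality of Garsia, Rodemich and Rumsey \cite{GRR}. Both methods have been carried over to metric spaces. We refer to Dudley \cite{Dudley} for Gaussian processes, to Potthoff \cite{Potthoff} for spaces with a dyadic structure, and to Kwapie\'n and Rosi\'nski \cite{KR} and Bednorz \cite{Bednorz} for majorizing measures.

For processes indexed by a collection of sets $\Acal$, in the framework of Ivanoff and Merzbach \cite{IM}, such a criterion is due to Herbin and Richard \cite[Theorem 2.9]{HR}. They suppose that $\Acal$ is approximated within $O(k_n^{-1/q})$ by subclasses $\Acal_n$ of cardinality $k_n$. They show that the bound $\EE[|X_U-X_V|^\alpha]\le K\,d(U,V)^{q+\beta}$ then gives H\"older continuity of every order $\gamma<\beta/\alpha$. The difficulty is that $\Acal_n$ may contain about $k_n^2$ pairs of neighbouring sets, so that a union bound requires the exponent $2q+\beta$ (see \cite[Remark 2.12]{HR}). In \cite{HR}, the number of relevant pairs is limited by two further hypotheses: the distance is contractive and the subclasses are minimal. The proof then combines a weighted chaining with two applications of the Borel--Cantelli lemma.

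The closest later work is that of Kr\"atschmer and Urusov \cite[Theorem 1.1]{KU}, who assume only a polynomial bound on the covering numbers. Their theorem already implies that these two hypotheses can be removed. Its proof, which was formalized in \cite{DLMP}, adapts an argument of Talagrand \cite[Theorem B.2.4]{Talagrand}. It combines chaining with a \emph{pair reduction lemma} (\cite[Lemma B.2.7]{Talagrand}, \cite[Lemma 6.1]{KU}), in which a small family of pairs is constructed by removing balls of suitable radii one after another.

\medskip

The contribution of the present paper is a proof, given in Section \ref{sec:main}, in which each of these two constructions is replaced by a few lines. In place of chaining, we take a pair where the H\"older quotient is largest and move it once, to a net slightly finer than its length. The error is a fraction of the quotient itself, and is absorbed. In place of pair reduction, we compare $X_U$ with all the $X_W$ of the net, with weights proportional to $e^{-d(U,W)/r}$. Two sets within distance $r$ give comparable weights, so that one average per set controls all the pairs. Only the triangle inequality and Jensen's inequality are needed.

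Both devices are familiar elsewhere. The absorption is the one used to compute the norm of a matrix on a net \cite[Section 4.4]{Vershynin}. The weights and their stability are those of the exponential mechanism of McSherry and Talwar \cite{MT}. The idea of bounding a H\"older constant by an average of increments goes back to \cite{GRR}. We have not found the two devices used for Kolmogorov's criterion before.

In Section \ref{sec:gauss}, the criterion is applied to the canonical distance of a Gaussian process, which gives the almost sure H\"older exponents of \cite[Section 5]{HR}. Appendix \ref{app} shows that the growth condition on $(k_n)$, which we keep from \cite{HR}, cannot be omitted.

\section{H\"older continuity on an indexing collection}\label{sec:main}

\subsection{Assumptions on the collection}

Throughout, $\Acal$ is a nonempty set endowed with a pseudo-distance $d$. Its elements will be called sets, but inclusions and intersections play no role in the proof.

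\begin{assumption}
There are finite subclasses $\Acal_1\subseteq\Acal_2\subseteq\cdots$ of $\Acal$, a non-decreasing sequence $k_n\ge\#\Acal_n$, and constants $q,M_1>0$ such that
\begin{equation}\label{eq:net}
\forall n\ge1,\ \forall U\in\Acal,\quad d(U,\Acal_n)\le \eps_n:=M_1\,k_n^{-1/q},
\end{equation}
and the sequence $(k_n)$ is admissible:
\begin{equation}\label{eq:adm}
\forall\delta>0,\quad \sum_{n\ge1}\frac{k_{n+1}}{k_n^{1+\delta}}<\infty .
\end{equation}
\end{assumption}

By \eqref{eq:adm}, $k_n\to\infty$. Hence $\eps_n$ decreases to $0$ and $\Dcal=\bigcup_n\Acal_n$ is dense. By \eqref{eq:net}, $\Acal$ is bounded, and we set $\eps_0=\eps_1+\operatorname{diam}\Acal$.

\begin{remark}\label{rem:HR}
Assumption $(\mathcal H)$ is part of the hypotheses of \cite[Theorem 2.9]{HR}, where $k_n=\#\Acal_n$.
\begin{itemize}
\item Condition \eqref{eq:net} follows from their (H1), namely $d(U,g_n(U))\le\eps_n$, where $g_n(U)\in\Acal_n$ approximates $U$ from above. The supremum in (H1) is printed over $U\in\Acal_n$. It is meant over $U\in\Acal$, as \cite[Remark 2.3]{HR} states and as the proof there requires.
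\item Condition \eqref{eq:adm} is their standing convention \cite[(2.1)]{HR}, and is used in their proof.
\end{itemize}
We shall not need their two other hypotheses. The first is contractivity: $d$ is outer-continuous and $d(U\cap W,V\cap W)\le d(U,V)$. The second is the minimality condition (H2): $\sum_n k_n^{-\delta}N_n<\infty$ for all $\delta>0$, where $N_n$ is the largest number of sets of $\Acal_n$ which strictly contain a given $U\in\Acal_n$ and lie within $3\eps_n$ of it.
\end{remark}

\subsection{The criterion and its proof}

\begin{theorem}\label{th:main}
Under Assumption $(\mathcal H)$, let $X=\{X_U;\ U\in\Acal\}$ be a real-valued process such that
\begin{equation}\label{eq:mom}
\forall U,V\in\Acal,\quad \EE\big[|X_U-X_V|^\alpha\big]\le K\,d(U,V)^{q+\beta},
\end{equation}
where $K,\alpha,\beta>0$. Then $X$ has a modification $\widetilde X$ with the following property. For every $\gamma\in(0,\beta/\alpha)$, there is a random variable $\Lambda_\gamma$ with $\EE[\Lambda_\gamma^\alpha]<\infty$ such that, almost surely,
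\begin{equation}\label{eq:holder}
\forall U,V\in\Acal,\quad |\widetilde X_U-\widetilde X_V|\le\Lambda_\gamma\,d(U,V)^\gamma .
\end{equation}
In particular, there is a random variable $h^*>0$ such that, almost surely,
\begin{equation}\label{eq:local}
\forall U,V\in\Acal,\quad d(U,V)<h^*\ \Rightarrow\ |\widetilde X_U-\widetilde X_V|\le d(U,V)^\gamma .
\end{equation}
\end{theorem}

Assertion \eqref{eq:local} is the conclusion of \cite[Theorem 2.9]{HR}, which is also proved there for a modification.

The proof rests on two lemmas. The first one is deterministic. We fix $\gamma>0$, set $c=3^{1/\gamma}$, and define, for $f:\Acal\to\R$ and $n\ge1$,
\[
\Delta_n(f)=\max\big\{|f(U)-f(V)|:\ U,V\in\Acal_n,\ d(U,V)\le(c+2)\,\eps_{n-1}\big\}.
\]

\begin{lemma}\label{lem:extremal}
If $\Lambda=\sup_{n\ge1}\eps_n^{-\gamma}\Delta_n(f)$ is finite, then $|f(U)-f(V)|\le\Lambda\,d(U,V)^\gamma$ for all $U,V\in\Dcal$.
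\end{lemma}

\begin{proof}
Since $\Delta_n(f)\to0$, the function $f$ takes the same value at any two sets of $\Dcal$ at distance $0$. So $f$ has a finite $\gamma$-H\"older constant $L$ on each finite class $\Acal_m$, and it suffices to show that $L\le\Lambda$. We may suppose that $L>0$. Then $L$ is attained at some $U,V\in\Acal_m$ with $\rho=d(U,V)>0$.

Let $n\ge1$ be the first integer such that $c\,\eps_n\le\rho$, so that $\rho\le c\,\eps_{n-1}$. Choose $U',V'\in\Acal_n\cap\Acal_m$ within $\eps_n$ of $U$ and $V$ respectively: use \eqref{eq:net} if $n<m$, and take $U'=U$, $V'=V$ otherwise. Then $d(U',V')\le(c+2)\,\eps_{n-1}$, and the triangle inequality gives
\[
3L\,\eps_n^\gamma\le L\rho^\gamma=|f(U)-f(V)|\le\Delta_n(f)+2L\,\eps_n^\gamma .
\]
Hence $L\le\eps_n^{-\gamma}\Delta_n(f)\le\Lambda$.
\end{proof}

The second lemma is the estimate for which pair reduction is used in \cite{Talagrand,KU}. We write $p=q+\beta$.

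\begin{lemma}\label{lem:average}
If \eqref{eq:mom} holds, then for every $r>0$ and every nonempty $\Scal\subseteq\Acal$ with at most $k$ elements,
\[
\EE\Big[\max_{U,V\in\Scal,\ d(U,V)\le r}|X_U-X_V|^\alpha\Big]\le 2^\alpha e^2K\;k\,r^p\,(p+\log k)^p .
\]
\end{lemma}

\begin{proof}
For $U\in\Scal$, define a probability $\pi_U$ on $\Scal$ and a random variable $G_U$ by
\[
\pi_U(W)=\frac{e^{-d(U,W)/r}}{z_U},\qquad G_U=\sum_{W\in\Scal}\pi_U(W)\,|X_U-X_W|^\alpha .
\]
The normalizing constant satisfies $z_U\ge1$, because of the term $W=U$.

Let $U\ne V$ with $d(U,V)\le r$. Replacing $U$ by $V$ changes the numerator and the denominator of $\pi_U(W)$ by a factor at most $e$ each, so $\pi_U\le e^2\pi_V$. Averaging the inequality $|X_U-X_V|^\alpha\le2^\alpha(|X_U-X_W|^\alpha+|X_V-X_W|^\alpha)$ against $\pi_U(W)$, we get
\[
|X_U-X_V|^\alpha\le2^\alpha\,(G_U+e^2G_V)\le2^\alpha e^2\sum_{T\in\Scal}G_T .
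\]
It remains to bound each $\EE[G_U]$. The function $\varphi(x)=(p+\log x)^p$ is increasing and concave on $[1,\infty)$, since $\varphi''(x)=-p\,x^{-2}(p+\log x)^{p-2}(1+\log x)$. By \eqref{eq:mom} and Jensen's inequality,
\[
\EE[G_U]\le Kr^p\sum_{W\in\Scal}\pi_U(W)\,\varphi\big(e^{d(U,W)/r}\big)\le Kr^p\,\varphi\Big(\frac{\#\Scal}{z_U}\Big)\le Kr^p\,\varphi(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\gamma\in(0,\beta/\alpha)$ and $\Lambda_\gamma=\sup_{n\ge1}\eps_n^{-\gamma}\Delta_n(X)$. We bound the supremum defining $\Lambda_\gamma^\alpha$ by a sum, and apply Lemma \ref{lem:average} to each $\Acal_n$:
\[
\EE[\Lambda_\gamma^\alpha]\le C K\sum_{n\ge1}k_n^{1+\alpha\gamma/q}\,(p+\log k_n)^p\,\eps_{n-1}^p ,
\]
where $C$ is a constant. Since $\alpha\gamma<\beta$, we can fix $\theta$ with $1+\alpha\gamma/q<\theta<p/q$. For $n\ge2$, the general term is at most a constant times
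\[
k_n^{\theta}\,k_{n-1}^{-p/q}=\Big(\frac{k_n}{k_{n-1}^{1+\delta}}\Big)^{\theta},\qquad\text{where }\delta=\frac{p}{q\theta}-1>0 .
\]
This is summable by \eqref{eq:adm}, as $\theta>1$. Thus $\EE[\Lambda_\gamma^\alpha]<\infty$, and by Lemma \ref{lem:extremal}, $X$ is almost surely $\gamma$-H\"older on $\Dcal$ with constant $\Lambda_\gamma$.

The extension to $\Acal$ is the usual one. For each $U\in\Acal$, fix $U_n\in\Dcal$ with $d(U_n,U)\to0$. Set $\widetilde X_U=\lim_n X_{U_n}$ when this limit exists in $\R$, and $\widetilde X_U=0$ otherwise. This definition does not involve $\gamma$. On $\{\Lambda_\gamma<\infty\}$, all the sequences $(X_{U_n})$ are Cauchy, and \eqref{eq:holder} follows by taking limits. By \eqref{eq:mom}, $X_{U_n}\to X_U$ in probability, so $\widetilde X_U=X_U$ almost surely.

Finally, \eqref{eq:local} follows from \eqref{eq:holder} for any $\gamma'\in(\gamma,\beta/\alpha)$, with $h^*=(1+\Lambda_{\gamma'})^{-1/(\gamma'-\gamma)}$.
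\end{proof}

\begin{remark}\label{rem:sep}
If $X$ is separable in the sense of Doob, the theorem holds for $X$ itself. Indeed, $X$ and the continuous process $\widetilde X$ almost surely agree on the countable separating class, and therefore everywhere.
\end{remark}

\begin{remark}\label{rem:cover}
Suppose that a pseudo-metric space is covered by $O(\eps^{-q})$ balls of radius $\eps$, for $\eps\le1$. Then it satisfies $(\mathcal H)$: take for $\Acal_n$ the centres of such coverings for the radii $2^{-1},\dots,2^{-n}$, and for $k_n$ a constant multiple of $2^{nq}$. The proof above is unchanged for processes with values in a complete separable metric space, so it also gives the H\"older modification and the moment bound of \cite[Theorem 1.1]{KU} for such processes.

Conversely, $(\mathcal H)$ gives $k_n=O(k_{n-1}^2)$. Taking the first $n$ such that $\eps_n\le\eps$, we see that $\Acal$ is covered by $O(\eps^{-2q})$ balls of radius $\eps$.
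\end{remark}

\section{Application: H\"older exponents of Gaussian processes}\label{sec:gauss}

In this section, Assumption $(\mathcal H)$ holds, $X$ is a centred Gaussian process, and $\sigma(U,V)=\EE[|X_U-X_V|^2]^{1/2}$. Since contractivity is not required, Theorem \ref{th:main} can be applied with $\sigma$ in place of $d$. The case $\Bcal=\Acal$ of the next statement contains \cite[Corollary 2.11]{HR}. It could also be derived from Dudley's modulus of continuity \cite{Dudley}.

\begin{corollary}\label{cor:gauss}
Suppose that $\sigma\le K d^{\,b}$ on a subclass $\Bcal\subseteq\Acal$, with $K,b>0$. Then $\{X_U;\ U\in\Bcal\}$ has a modification which is almost surely H\"older continuous of every order $\theta<1$ with respect to $\sigma$, and hence of every order $\gamma<b$ with respect to $d$.
\end{corollary}

\begin{proof}
Take the coverings of $\Acal$ given by Remark \ref{rem:cover}, and pick a set of $\Bcal$ in each ball that meets $\Bcal$. This shows that $(\Bcal,\sigma)$ is covered by $O(\eps^{-q'})$ balls of radius $\eps$, with $q'=2q/b$. So it satisfies $(\mathcal H)$ with exponent $q'$. For every $\alpha>q'$, we have $\EE[|X_U-X_V|^\alpha]=c_\alpha\,\sigma(U,V)^\alpha$, and Theorem \ref{th:main} gives all the orders $\theta<1-q'/\alpha$. The modification constructed there does not depend on $\alpha$, so we can let $\alpha\to\infty$.
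\end{proof}

For a non-negative function $\Phi$ on $\Acal\times\Acal$, let $\alphar(\Phi,\Bcal)$ be the supremum of the $a>0$ such that $\Phi$ is bounded on $\Bcal\times\Bcal$ by a multiple of $d^{\,a}$, with $\sup\emptyset=0$. The \emph{local} and \emph{pointwise} exponents of $\Phi$ at $U_0$ are
\begin{align*}
\widetilde\alphar_\Phi(U_0)&=\sup_{\rho>0}\ \alphar\big(\Phi,B(U_0,\rho)\big),\\
\alphar_\Phi(U_0)&=\sup\Big\{a>0:\ \sup_{U,V\in B(U_0,\rho)}\Phi(U,V)=O(\rho^a)\text{ as }\rho\to0\Big\},
\end{align*}
where $B(U_0,\rho)$ is the open ball for $d$. For $\Phi(U,V)=|X_U-X_V|$, we write $X$ in place of $\Phi$. The choice $\Phi=\sigma$ gives the deterministic exponents of \cite{HR}.

\begin{theorem}\label{th:exp}
Let $X$ be separable, and let $\mathcal O=\{U_0\in\Acal:\ \widetilde\alphar_\sigma(U_0)>0\}$. With probability one,
\[
\forall U_0\in\mathcal O,\quad \widetilde\alphar_X(U_0)=\widetilde\alphar_\sigma(U_0)\quad\text{and}\quad\alphar_X(U_0)\ge\alphar_\sigma(U_0).
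\]
Moreover, for each fixed $U_0\in\mathcal O$, $\alphar_X(U_0)=\alphar_\sigma(U_0)$ almost surely.
\end{theorem}

\begin{proof}
Let $\mathfrak B$ be the countable family of open balls $B$ with centre in $\Dcal$ and rational radius such that $\alphar(\sigma,B)>0$. It contains a base of neighbourhoods of each $U_0\in\mathcal O$. Hence $\widetilde\alphar_\Phi(U_0)$ is the supremum of $\alphar(\Phi,B)$ over the $B\in\mathfrak B$ containing $U_0$.

By Corollary \ref{cor:gauss} and the argument of Remark \ref{rem:sep}, the following holds almost surely: for all $B\in\mathfrak B$ and $\theta\in(0,1)$, $|X_U-X_V|$ is bounded on $B$ by a multiple of $\sigma(U,V)^\theta$. This gives both lower bounds, at all $U_0\in\mathcal O$ simultaneously.

For the upper bounds, note that a sequence $(Y_j)$ of centred Gaussian variables with unbounded variances is almost surely unbounded, since $\inf_j\PP(|Y_j|\le t)=0$ for every $t$. If $B\in\mathfrak B$ and $a>\alphar(\sigma,B)$, there is such a sequence of the form $(X_{U_j}-X_{V_j})/d(U_j,V_j)^a$ with $U_j,V_j\in B$. Taking $a$ rational, we get $\alphar(X,B)\le\alphar(\sigma,B)$ for all $B\in\mathfrak B$, almost surely. Likewise, if $U_0$ is fixed and $a>\alphar_\sigma(U_0)$, there is such a sequence of the form $(X_{U_j}-X_{V_j})/\rho_j^a$ with $U_j,V_j\in B(U_0,\rho_j)$ and $\rho_j\to0$. Hence $\alphar_X(U_0)\le\alphar_\sigma(U_0)$ almost surely.
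\end{proof}

This contains Theorems 5.1 and 5.2 of \cite{HR}, where the lower and upper limits as $U\to U_0$ are understood to include the value $U=U_0$.

\appendix

\section{Admissibility cannot be omitted}\label{app}

We give an example which satisfies \eqref{eq:mom} and all the hypotheses listed in Remark \ref{rem:HR} except \eqref{eq:adm}, and which has no continuous modification.

Let $\Acal$ consist of $\emptyset$ and the intervals $[0,t]$, $t\in[0,1]$. We index $[0,t]$ by $t$, and $\emptyset$ by $0$. Let $\eta_n=2^{-4^n}$, so that $\eta_{n+1}=\eta_n^4$. Let $\Acal_n$ consist of $\emptyset$ and the intervals $[0,j\eta_n]$, $0\le j\le\eta_n^{-1}$, so that $k_n=\eta_n^{-1}+2$. Define
\[
d(s,t)=\psi(|s-t|),\qquad \psi(u)=\inf_{n\ge1}\big(\eta_n^{1/2}+u\,\eta_n^{-1/2}\big).
\]
The function $\psi$ is concave and non-decreasing, and $\psi(0+)=\psi(0)=0$. Hence $d$ is a contractive pseudo-distance. Moreover $\psi(u)\ge2\sqrt u$, with equality at each $\eta_n$. It follows that (H1) holds with $q=2$ and $M_1=4$. Also, $d(s,t)\le3\eps_n$ forces $|s-t|\le36\,\eta_n$, so that $N_n\le37$ and (H2) holds.

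Let $\xi$ be uniform on $[0,1]$, $w_n=\eta_n^{5/2}$ and $Y^n_t=(1-|t-\xi|/w_n)_+$. Set $X_t=\sum_nY^n_t$ for $t\ne\xi$, and $X_\xi=0$. Separating the indices up to $n$ from the others in the definition of $\psi$, we get
\[
\psi(u)\ge\min\big(\eta_n^{1/2},\,u\,\eta_{n+1}^{-1/2}\big)=\eta_n^{1/2}\min(1,u/w_n).
\]
Thus $|Y^n_s-Y^n_t|\le\eta_n^{-1/2}d(s,t)$, and this increment vanishes outside an event of probability at most $4w_n$. By Minkowski's inequality,
\[
\EE\big[|X_s-X_t|^3\big]^{1/3}\le d(s,t)\sum_{n\ge1}(4\eta_n)^{1/3},
\]
which is \eqref{eq:mom} with $\alpha=3$ and $\beta=1$. However, $X_t\to\infty$ as $t\to\xi$ with $t\neq\xi$. So every modification of $X$ is almost surely unbounded on the rationals of each neighbourhood of $\xi$.

\end{document}
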